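\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,bm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\rb}{\mathbf{r}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\zb}{\mathbf{z}}
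\newcommand{\tb}{\bm{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Hilbert series for arbitrary multigradings]{Recognizing Hilbert series over polynomial rings with an arbitrary positive multigrading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katth\"an, Moyano-Fern\'andez and Uliczka described the Hilbert series of finitely generated modules over a $\ZZ^n$-graded polynomial ring whose variables have unit vectors as degrees. We extend their theorem to all positive gradings in which the directions of the degrees are in linearly general position, and we show that the resulting criterion is decidable. This covers all products of weighted projective spaces and all positive bigradings.

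For every $n\geq 3$, on the other hand, we construct a positively $\ZZ^n$-graded polynomial ring over which no algorithm recognizes Hilbert series, not even up to a scalar factor.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ and give $R=\kk[X_1,\dots,X_m]$ a $\ZZ^n$-grading by setting $\deg X_i=\ab_i$. We assume that the grading is \emph{positive}, that is, some linear form is positive on all $\ab_i$. By a \emph{Hilbert series} we always mean the series $\sum_{\ub}(\dim_\kk M_\ub)\tb^\ub$ of a finitely generated graded $R$-module $M$. Every such series belongs to
\[
\cR:=\frac{1}{\prod_{i=1}^m(1-\tb^{\ab_i})}\,\ZZ[t_1^{\pm1},\dots,t_n^{\pm1}].
\]

\begin{question}\label{Q}
Which elements of $\cR$ are Hilbert series?
\end{question}

Katth\"an, Moyano-Fern\'andez and Uliczka \cite[Theorem 3.5]{KMU} answered this for the \emph{standard} multigrading, in which every $\ab_i$ is a unit vector. There $H\in\cR$ is a Hilbert series if and only if the Hilbert polynomial of each restriction of $H$ to a translated coordinate subspace has positive extremal coefficients. They left other gradings aside, pointing to an arithmetic obstacle: it can happen that $2H$ is a Hilbert series while $H$ is not.

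We say that the grading is \emph{in general position} if any $n$ or fewer of the distinct rays $\RR_{\geq0}\ab_i$ are linearly independent. Nothing is assumed about the number of rays, the number of variables on a ray, or the lengths of the degrees. Standard multigradings are in general position. So are the gradings that belong to products of weighted projective spaces, and \emph{all} positive gradings with $n\leq2$.

Our main result, Theorem~\ref{thm:main}, answers Question~\ref{Q} for gradings in general position. The criterion asks for a single integer vector $\mu$, of a length depending only on $R$, which has positive extremal entries and satisfies one explicit condition for each lower-dimensional slice of $\ZZ^n$. Moreover, these conditions have a common solution as soon as any finitely many of them do. For products of weighted projective spaces the conditions decouple, and the criterion takes the same form as that of \cite{KMU}, which it contains; see Corollary~\ref{cor:weighted}.

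One would like to drop the hypothesis of general position as well. We show that this is impossible for any criterion made up of an effective list of checkable conditions. Thus we determine exactly for which $n$ Question~\ref{Q} always has an effective answer.

\begin{theorem}\label{thm:intro}
Consider the problems of deciding, for given $H\in\cR$, whether $H$ is a Hilbert series, and whether some positive integer multiple of $H$ is one.
\begin{enumerate}
\item Both problems are decidable for gradings in general position, and in particular for all positive gradings with $n\leq2$. The grading may be part of the input.
\item For every $n\geq3$ there is a fixed positively $\ZZ^n$-graded polynomial ring for which both problems are undecidable, even for series with coefficients in $\{0,1,2,3\}$.
\end{enumerate}
\end{theorem}

Part (1) is proved in Section~\ref{sec:general} and part (2) in Section~\ref{sec:three}. We do not attempt to classify the individual gradings in special position for which the problems are decidable.

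\medskip
\paragraph{\bf Related work}
The standard $\ZZ$-graded case is due to Uliczka \cite{U}. For $\ZZ$-gradings whose weights are pairwise coprime or equal, every nonnegative $H\in\cR$ has a multiple that is a Hilbert series, but this fails for general weights \cite{KMU2}. The device of shifting a leading summand far away, so as to gain room for terms of lower order, comes from \cite{KMU2} and \cite[Proposition 3.11]{KMU}; Lemma~\ref{lem:absorb} is a version of it for arbitrary cones.

Positivity of extremal coefficients also underlies Lopez's effective description of commutative $\NN$-rational series of polynomial growth \cite{L}, and Woods \cite{W} compares rational generating functions with Presburger counting functions. In those two settings no list of degrees is prescribed. Decomposing vector partition functions along the subspaces spanned by the degrees is familiar from the theory of Dahmen--Micchelli spaces \cite{DPV}, where signs are unrestricted. Lohrey and Steinberg \cite{LS} found a finitely generated subsemimodule of a free $\ZZ[\ZZ^2]$-module with undecidable membership problem. Hilbert series form a semimodule too, but its generators cannot be chosen freely, and our reduction starts instead from Conway's generalized Collatz functions \cite{C}.

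\section{Notation and preliminaries}

The coefficient of $\tb^\ub$ in a series $H$ is written $H(\ub)$. For $I\subseteq[m]$ let $L_I$ be the lattice and $C_I$ the real cone generated by the $\ab_i$ with $i\in I$, and put
\[
P_I:=\prod_{i\in I}\frac1{1-\tb^{\ab_i}} .
\]
A \emph{piece} is a pair $(\ub,I)$, which we write as the series $\tb^\ub P_I$. Its \emph{apex} is $\ub$, its \emph{rank} is $\dim C_I$, and its \emph{class} is the pair $(I,\ub+L_I)$. Classes are ordered by setting $(J,c')\leq(I,c)$ if $J\subseteq I$ and $c'\subseteq c$. Pieces and classes of rank $n$ are called \emph{full}, and all others \emph{thin}. The thin pieces generate a subgroup $\cT\subseteq\cR$.

\begin{theorem}[{\cite[Corollary 2.2]{MU}, \cite[Theorem 3.1]{KMU}}]\label{thm:hdec}
A series is a Hilbert series if and only if it is a finite sum of pieces.
\end{theorem}

Such a sum is called a \emph{Hilbert decomposition}. For $i\in I$ we can \emph{split} a piece along $\ab_i$:
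\begin{equation}\label{eq:split}
\tb^\ub P_I=\tb^{\ub+\ab_i}P_I+\tb^\ub P_{I\setminus\{i\}}.
\end{equation}
So for $\wb\in\sum_{i\in I}\NN\ab_i$, the piece $\tb^\ub P_I$ is the sum of $\tb^{\ub+\wb}P_I$ and pieces of smaller class. In particular, two pieces of the same class differ by an integer combination of pieces of smaller class.

A \emph{signed decomposition} of $H$ is a finite list of pieces with signs $\pm$ whose sum is $H$. The next lemma is our tool for removing minus signs.

\begin{lemma}\label{lem:absorb}
Let $F$ be a piece of class $s=(I,c)$, and let $G$ be a piece of class $(J,c')<s$ such that $C_J$ lies in no proper face of $C_I$. Then $F-G$ has a signed decomposition into pieces of class $\leq s$ in which the class $s$ occurs, and in which minus signs occur only at pieces of smaller rank than $G$.
\end{lemma}

\begin{proof}
We use induction on $|J|$; note that $J\neq\emptyset$. Write $F=\tb^\ub P_I$ and $G=\tb^\vb P_J$. The vector $\ab=\sum_{j\in J}\ab_j$ lies in the relative interior of $C_I$, so a multiple of it is a combination of all $\ab_i$, $i\in I$, with positive integer coefficients. As $\vb-\ub\in L_I$, we have $\vb':=\vb+N\ab\in\ub+\sum_{i\in I}\NN\ab_i$ for some $N\in\NN$. Choose $i\in I\setminus J$. Splitting gives
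\[
F=\tb^{\vb'+\ab_i}P_I+\tb^{\vb'}P_J+(\text{a sum of pieces}),\qquad
G=\tb^{\vb'}P_J+G_1+\dots+G_k,
\]
where the index set of each $G_l$ is a proper subset of $J$. Cancel $\tb^{\vb'}P_J$. If $G_l$ has the same rank as $G$, then its cone spans the same space as $C_J$, and hence lies in no proper face of $C_I$. By induction we may subtract these $G_l$, one after another, from the piece of class $s$. The remaining $G_l$ keep their minus sign.
\end{proof}

There are only finitely many full classes. For each full class $s$ we fix a piece $P_s$ of that class. An \emph{order ideal} is a downward closed subset of the poset of full classes.

\begin{definition}
A vector $\mu=(\mu_s)$ indexed by the full classes is \emph{extremally positive} if $\mu_s>0$ for every maximal element $s$ of its support. The order ideal generated by the support is denoted by $\Sigma(\mu)$. Unless stated otherwise, the entries are integers.
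\end{definition}

Let $\Sigma$ be an order ideal. A \emph{$\Sigma$-decomposition} is a signed decomposition whose full pieces have their classes in $\Sigma$. It is \emph{normal} if its full pieces, taken with their signs, form the list $\sum_s\mu_sP_s$ for an extremally positive $\mu$ with $\Sigma(\mu)=\Sigma$. It is \emph{$k$-positive} if every maximal class of $\Sigma$ occurs and all pieces of rank $\geq k$ carry a plus sign. A \emph{move} replaces part of the list by another list with the same sum, where either all pieces involved are thin, or all have class $\leq s$ for one $s\in\Sigma$. For instance, splitting is a move.

\begin{lemma}\label{lem:normal}
Every $n$-positive $\Sigma$-decomposition can be turned into a normal one by moves, and conversely.
\end{lemma}

\begin{proof}
Going down through $\Sigma$, replace each piece of class $s$ by $P_s$ plus a combination of pieces of smaller class, and cancel opposite terms. The number of pieces in a maximal class does not change. For the converse, use Lemma~\ref{lem:absorb} to subtract each negative full piece from a piece of a maximal class above it.
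\end{proof}

\section{Which quasi-polynomials are Hilbert quasi-polynomials?}\label{sec:quasi}

In this section $R$ is \emph{weighted}: each $\ab_i$ is a positive multiple of a unit vector $\eb_k$, and each $k\in[n]$ occurs. Then the coefficients of $H\in\cR$ agree with a unique quasi-polynomial $\cP(H)$ wherever all coordinates are large. We write quasi-polynomials as $\sum_{\rb\in\NN^n}e_\rb(\zb)\zb^\rb$ with periodic functions $e_\rb$, and put
\[
q_s:=\cP(P_s),\qquad \cQ:=\cP(\cR),\qquad \cM:=\{\cP(H)\mid H\text{ is a Hilbert series}\}.
\]
For an order ideal $T$ let $U_T:=\sum_{s\in T}\ZZ q_s$. This group contains $\cP(F)$ for every piece $F$ with class in $T$. In particular, $\cQ$ is a lattice of finite rank. If $n=0$, then $\cQ=\ZZ$ and $\cM=\NN$.

For a full class $s=(I,c)$ let $\one_s$ be the indicator function of $c$. The \emph{level} $\rb(s)\in\NN^n$ is the vector whose $k$-th entry is one less than the number of $i\in I$ with $\ab_i\in\NN\eb_k$.

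\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The kernel of $\cP$ is $\cT$.
\item $\cM$ consists of the sums $\sum_s\mu_sq_s$ with $\mu$ extremally positive.
\item If $\rb\leq\rb(s)$, then $\one_s$ is a combination, with all coefficients positive, of the $\one_{s'}$ with $s'\leq s$ and $\rb(s')=\rb$.
\item There is a rational $\beta_s>0$ such that $q_s-\beta_s\one_s\zb^{\rb(s)}$ is a rational combination of the $\one_{s'}\zb^{\rb(s')}$ with $s'<s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $n=1$ the kernel consists of the Laurent polynomials, and the image is free abelian. In general $\cP$ is the tensor product of $n$ such maps.

(2) This follows from Theorem~\ref{thm:hdec} and Lemma~\ref{lem:normal}.

(3) For each $J\subseteq I$ of level $\rb$, the coset $c$ is a disjoint union of cosets of $L_J$. Average over $J$.

(4) By taking products we may assume $n=1$. Partial fractions give $q_s(z)=\sum_\zeta\zeta^zg_\zeta(z)$, where $\zeta$ runs over roots of unity and $g_\zeta$ is a polynomial of degree less than $|\{i\in I\mid\zeta^{a_i}=1\}|$. So the coefficient of $z^r$ is a combination of indicator functions of cosets of lattices $L_J$ with $J\subseteq I$ and $|J|=r+1$. Since $q_s$ vanishes outside $c$, we may discard the cosets outside $c$. Finally $\beta_s>0$, because $P_s$ is nonnegative and has a pole of order $|I|$ at $1$.
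\end{proof}

For the standard multigrading, an element of $\cQ$ lies in $\cM$ exactly if it has positive extremal coefficients \cite[Proposition 3.11]{KMU}. Up to scalars, there is a description by inequalities for all weights. Let $\Gamma_\rb$ be the rational polyhedral cone generated by the $\one_s$ of level $\rb$.

\begin{proposition}\label{prop:cone}
An element $q=\sum_\rb e_\rb\zb^\rb$ of $\cQ$ has a positive multiple in $\cM$ if and only if
\begin{equation}\label{eq:cone}
\sum_{\rb'\geq\rb}N^{|\rb'|}e_{\rb'}\in\Gamma_\rb\qquad\text{for all $\rb\in\NN^n$ and all integers $N\gg0$.}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(2) and (4), $q$ has a positive multiple in $\cM$ if and only if $q=\sum_s\nu_s\one_s\zb^{\rb(s)}$ for an extremally positive rational vector $\nu$.

Given $\nu$, expand the sum in \eqref{eq:cone} in the $\one_{s'}$ of level $\rb$ by Lemma~\ref{lem:basic}(3). The coefficient of $\one_{s'}$ is a positive combination of the terms $\nu_sN^{|\rb(s)|}$ with $s\geq s'$. The nonzero terms of highest degree belong to maximal elements of the support, so this coefficient is nonnegative for $N\gg0$.

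Conversely, assume \eqref{eq:cone}. We construct representations $e_\rb=\sum_{\rb(s)=\rb}\nu_s\one_s$ by descending induction on $\rb$. By \eqref{eq:cone}, $e_\rb$ is an element of $\Gamma_\rb$ plus a combination of $\one_s$ with $\rb(s)>\rb$ and $\nu_s\neq0$. Expanding the latter by Lemma~\ref{lem:basic}(3), we obtain negative coefficients only strictly below such classes $s$. Hence $\nu$ is extremally positive.
\end{proof}

The monoids $\cM+U_T$ need be neither finitely generated nor saturated. The following lemma says that they nevertheless behave like sets of lattice points in polyhedra, up to congruences and a bounded margin.

\begin{lemma}\label{lem:tame}
There are integers $p,K\geq1$ with the following property. For every order ideal $T$ and every nonempty $Y\subseteq\cM+U_T$ there is a finite set $\Psi$ of linear forms $\cQ\to\ZZ$, nonnegative on $Y$, such that $\cM+U_T$ contains each $y\in Y+p\cQ$ satisfying
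\begin{equation}\label{eq:deep}
\psi(y)\geq\min(K,\psi(x))\qquad\text{for all }\psi\in\Psi\text{ and }x\in Y.
\end{equation}
\end{lemma}

\begin{proof}
Write each $x\in Y$ as $\sum\mu_sq_s$ modulo $U_T$, with $\mu$ extremally positive. Let $\Sigma$ be the order ideal generated by $T$ and the supports of all these $\mu$. Let $\Sigma^\circ$ be the set of its maximal elements outside $T$, and put
\[
\Delta:=\Sigma\setminus\Sigma^\circ,\qquad \cM':=\sum_{s\in\Sigma^\circ}\NN q_s+U_\Delta .
\]
The monoid $\cM'$ is finitely generated and contains $Y$. Some finite sum of elements of $Y$ lies in the relative interior of the cone $C=\QQ_{\geq0}\cM'$. Choose $\Psi$, depending only on $C$, so that $C$ is defined by the inequalities $\psi\geq0$.

By Gordan's lemma there is $p$ with $p(\cQ\cap C)\subseteq\cM'$. As $x$ ranges over the elements of $\cM'$ in one residue class modulo $p\cQ$, the vectors $(\psi(x))_\psi\in\NN^\Psi$ have finitely many minimal elements. Let $K\geq1$ bound their entries, for all residue classes. There are finitely many pairs $(T,\Sigma)$, so $p$ and $K$ can be chosen once and for all.

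Let $y\equiv x\in Y$ satisfy \eqref{eq:deep}. There is $x'\in\cM'$ with $x'\equiv x$ and $\psi(x')\leq\min(K,\psi(x))$ for all $\psi$. Then $y-x'\in p(\cQ\cap C)$, so $y\in\cM'$. A form $\psi$ vanishing at $y$ vanishes on $Y$, hence on $C$. Thus $y$ lies in the relative interior of $C$, and we have
\begin{equation}\label{eq:two}
y\in\sum_{s\in\Sigma'}\mu_sq_s+U_\Delta
\qquad\text{and}\qquad
y\in\sum_{s\in\Sigma^\circ}\nu_sq_s+\QQ U_\Delta
\end{equation}
for a subset $\Sigma'\subseteq\Sigma^\circ$, integers $\mu_s>0$ and rationals $\nu_s>0$. Let $\Delta'$ consist of $T$ and the full classes strictly below an element of $\Sigma'$. By Lemma~\ref{lem:basic}(2), $\sum_{s\in\Sigma'}\mu_sq_s+U_{\Delta'}\subseteq\cM+U_T$. So it remains to prove $U_\Delta\subseteq\cM+U_{\Delta'}$.

Let $D_\rb$ be the sum of $\Gamma_\rb$ and the span of the $\one_s$ with $s\in\Delta'$ of level $\rb$. Let $W_\rb$ be the largest linear subspace of this cone. If a sum of elements of $D_\rb$ lies in $W_\rb$, then so does every summand. Lemma~\ref{lem:basic}(3) shows that $D_{\rb'}\subseteq D_\rb$ and $W_{\rb'}\subseteq W_\rb$ for $\rb'\geq\rb$, and that
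\begin{equation}\label{eq:down}
\one_s\in W_\rb,\quad s'\leq s,\quad\rb(s')=\rb\qquad\Longrightarrow\qquad\one_{s'}\in W_\rb .
\end{equation}

We claim that $\one_{s'}\in W_{\rb(s')}$ for all $s'\in\Delta$, and argue by descending induction on $\rb=\rb(s')$. This is clear for $s'\in T$. Otherwise $s'$ lies below an element of $\Sigma^\circ$, of level $\rb'>\rb$ say. Compare the coefficients of $\zb^{\rb'}$ in \eqref{eq:two}. Lemma~\ref{lem:basic}(4) and the induction hypothesis give
\[
\sum_{s\in\Sigma^\circ,\ \rb(s)=\rb'}\nu_s\beta_s\one_s\equiv\sum_{s\in\Sigma',\ \rb(s)=\rb'}\mu_s\beta_s\one_s\pmod{W_{\rb'}}.
\]
The right side lies in $W_\rb$, by Lemma~\ref{lem:basic}(3) and the definition of $\Delta'$. Hence so does each term on the left, and \eqref{eq:down} proves the claim.

Put $W=\bigoplus_\rb W_\rb\zb^\rb$. By \eqref{eq:down} and Lemma~\ref{lem:basic}(4), $\one_s\in W_{\rb(s)}$ implies $q_s\in W$. Given a nonzero element of $W$, take a maximal $\rb$ with nonzero coefficient. Write this coefficient as $\sum_{\rb(s)=\rb}\alpha_s\one_s$ with $\alpha_s\geq0$ for $s\notin\Delta'$. Each $\one_s$ that occurs lies in $W_\rb$. So subtracting $\sum\alpha_sq_s/\beta_s$ keeps us in $W$, removes the coefficient of $\zb^\rb$, and otherwise affects only lower levels. By repetition, $W\subseteq\QQ_{\geq0}\cM+\QQ U_{\Delta'}$.

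For $s\in\Delta$ we have $-q_s\in W$, and thus $-kq_s\in\cM+U_{\Delta'}$ for some $k\geq1$. As $q_s\in\cM$, both $q_s$ and $-q_s=-kq_s+(k-1)q_s$ lie in $\cM+U_{\Delta'}$.
\end{proof}

\section{Gradings in general position}\label{sec:general}

Now let the grading be in general position, and let $\rho_1,\dots,\rho_\ell$ be the primitive lattice vectors on its rays. The \emph{type} of $\tb^\ub P_I$ is the set of $k\in[\ell]$ such that $\ab_i\in\NN\rho_k$ for some $i\in I$.

Let $S\subseteq[\ell]$ with $|S|\leq n$. We write $\tau_S$ for the simplicial cone spanned by the $\rho_k$, $k\in S$, and $E_S$ for the set of $i$ such that $\ab_i$ lies on one of these rays. The ring $\kk[X_i\mid i\in E_S]$ is weighted with respect to the basis $(\rho_k)_{k\in S}$. Let $\cM_S\subseteq\cQ_S$ be its monoid and its lattice from Section~\ref{sec:quasi}. A \emph{slice} $(S,\ub)$ is a coset $\ub+\sum_{k\in S}\ZZ\rho_k$, its \emph{rank} is $|S|$, and the restriction of $H$ to it is
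\[
H|_{S,\ub}\colon\ZZ^S\to\ZZ,\qquad\zb\mapsto H\Bigl(\ub+\sum_{k\in S}z_k\rho_k\Bigr).
\]
None of our conditions depends on the choice of the base point $\ub$ in the slice.

Assume $|S|<n$. A piece $F=\tb^\vb P_I$ \emph{borders on $S$} if $\tau_S$ is a face of $C_I$, possibly $C_I$ itself. For a thin piece this just means that its type contains $S$. If $F$ borders on $S$, then some linear form vanishes on $\tau_S$ and is positive on all $\ab_i$ with $i\in I\setminus E_S$. Splitting repeatedly along these $\ab_i$ therefore yields
\begin{equation}\label{eq:push}
F=(\text{a sum of pieces of type $S$})+(\text{a sum of pieces missing the slice $(S,\ub)$}).
\end{equation}
Each piece of type $S$ is supported in a single slice. So $F|_{S,\ub}$ is a Hilbert series over the weighted ring, and $\cP(F|_{S,\ub})\in\cM_S$.

\begin{definition}
The \emph{germ} of a signed decomposition $D$ along $(S,\ub)$ is
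\[
\gamma_{S,\ub}(D):=\sum\pm\cP(F|_{S,\ub})\in\cQ_S,
\]
where the sum runs over the terms $\pm F$ of $D$ that border on $S$.

For an order ideal $\Sigma$, a piece $G$ of type $S$ is \emph{$\Sigma$-interior} if its class lies below some $(I,c)\in\Sigma$ such that $\tau_S$ is not a face of $C_I$. Let $U_{S,\ub}(\Sigma)$ be the group generated by the $\cP(G|_{S,\ub})$ for these $G$.
\end{definition}

Thus $U_{S,\ub}(\Sigma)$ is one of the finitely many groups $U_T$ of the weighted ring. If $H-\sum_s\mu_sP_s\in\cT$, we complete $\sum_s\mu_sP_s$ by thin pieces to a signed decomposition $D$ of $H$ and put $\gamma_{S,\ub}(H,\mu):=\gamma_{S,\ub}(D)$. By Lemma~\ref{lem:germ} below, this does not depend on the thin pieces chosen. Hence it is additive in $(H,\mu)$.

\begin{theorem}\label{thm:main}
Let the grading be in general position. For $H\in\cR$ the following are equivalent.
\begin{enumerate}
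\item $H$ is a Hilbert series.
\item There is an extremally positive vector $\mu$ such that
\begin{enumerate}
\item $H-\sum_s\mu_sP_s\in\cT$, and
\item $\gamma_{S,\ub}(H,\mu)\in\cM_S+U_{S,\ub}(\Sigma(\mu))$ for every slice $(S,\ub)$ of rank $<n$.
\end{enumerate}
\item For every finite set of slices of rank $<n$ there is an extremally positive $\mu$ which satisfies {\rm(a)}, and satisfies {\rm(b)} for these slices.
\end{enumerate}
\end{theorem}

Condition (a) is a linear equation in the finitely generated abelian group $\cR/\cT$, and the monoids in (b) are given by Lemma~\ref{lem:basic}(2). For $S=\emptyset$, condition (b) reads $H(\ub)\geq0$.

\begin{example}
Take the degrees $(1,0),(1,1),(0,1)$ and
\[
H=P_{\{1,3\}}-P_{\{2\}}=P_{\{1,2\}}+P_{\{2,3\}}-2P_{\{2\}}.
\]
Each expression gives a vector $\mu$ satisfying (a), and all groups $U_{S,\ub}$ vanish for both. Along the diagonal the first has germ $-1$, because $P_{\{1,3\}}$ does not border on that ray. The second has germ $0$ there, and it satisfies (b) throughout. Indeed, $H=t_1P_{\{1,2\}}+t_2P_{\{2,3\}}$. Remark~\ref{rem:local} will show that it is not enough to choose $\mu$ separately for each slice.
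\end{example}

The proof needs two preparations.

\begin{lemma}\label{lem:germ}
A move changes $\gamma_{S,\ub}$ by an element of $U_{S,\ub}(\Sigma)$. A move involving only thin pieces does not change it.
\end{lemma}

\begin{proof}
Consider a signed decomposition $D$ of $0$. Suppose first that its pieces are thin. If one of them does not border on $S$, then its type omits some $k\in S$. By general position its degrees do not span $\rho_k$, so its support meets the slice within a hyperplane of the slice. Hence the quasi-polynomial $\gamma_{S,\ub}(D)$ vanishes at all $\zb\gg0$ outside finitely many hyperplanes, and so it is zero.

Now suppose that all pieces have class $\leq(I,c)\in\Sigma$. If $\tau_S$ is a face of $C_I$, then a piece $\tb^\vb P_J$ of $D$ borders on $S$ exactly if its type contains $S$. If it does not, its restriction to the slice is a finite sum of pieces with index set $J\cap E_S$, which have rank $<|S|$. So $\gamma_{S,\ub}(D)=0$ as before. If $\tau_S$ is not a face of $C_I$, then \eqref{eq:push} shows that each single piece contributes an element of $U_{S,\ub}(\Sigma)$.
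\end{proof}

\begin{proposition}\label{prop:descent}
Let $0\leq k\leq n$. Suppose that an extremally positive $\mu$ satisfies {\rm(a)}, and satisfies {\rm(b)} for all slices with $k\leq|S|<n$. Then a normal decomposition of $H$ belonging to $\mu$ can be made $k$-positive by moves. If $k\geq1$, then {\rm(b)} holds for all but finitely many slices of rank $k-1$.
\end{proposition}

\begin{proof}
Put $\Sigma=\Sigma(\mu)$. We use descending induction on $k$, the case $k=n$ being Lemma~\ref{lem:normal}. So let $D$ be $(k+1)$-positive. For a slice $(S,\ub)$ of rank $k$, let $\gamma'$ be the contribution to $\gamma_{S,\ub}(D)$ of the pieces of type $S$. Call the slice \emph{good} if $\gamma'\in\cM_S+U_{S,\ub}(\Sigma)$. All but finitely many slices are good, since they have $\gamma'=0$.

Given a slice that is not good, apply \eqref{eq:push} to all pieces of rank $>k$ that border on $S$. Afterwards $\gamma'$ is the whole germ, so the slice is good by (b) and Lemma~\ref{lem:germ}. We have split only positive pieces of rank $>k$. Therefore $D$ remains $(k+1)$-positive, and good slices remain good. After finitely many steps all slices of rank $k$ are good.

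Now consider any of the finitely many slices containing pieces of rank $k$ and of type $S$. Its $\gamma'$ is the quasi-polynomial of a signed sum of pieces of type $S$ in the slice, in which only $\Sigma$-interior pieces have a minus sign. By Lemma~\ref{lem:basic}(1), a thin move replaces the given pieces by this sum and by signed pieces of rank $<k$. Once this is done in all these slices, every negative piece $G$ of rank $k$ is $\Sigma$-interior.

Let such a $G$ have type $S$. Its class lies below some $(I,c)\in\Sigma$ for which $\tau_S$ is not a face of $C_I$, and this remains true if we enlarge $(I,c)$ to a maximal class of $\Sigma$. By general position, a facet of $C_I$ contains only $n-1$ of the rays and is simplicial. If $\tau_S$ lay in a facet, it would thus be a face. So Lemma~\ref{lem:absorb} removes $G$, and it creates minus signs only in rank $<k$. Removing all such $G$ makes $D$ $k$-positive.

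For the last assertion, all but finitely many slices $(S,\ub)$ of rank $k-1$ contain no piece of $D$ of type $S$. Along these, only positive pieces contribute to the germ, which therefore lies in $\cM_S$. Now apply Lemma~\ref{lem:germ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(1)} $\Leftrightarrow$ {\rm(2)}]
A Hilbert decomposition is $n$-positive for the order ideal generated by its full classes, and all its germs lie in the monoids $\cM_S$. So Lemmas~\ref{lem:normal} and~\ref{lem:germ} give (2). The converse is the case $k=0$ of Proposition~\ref{prop:descent}.
\end{proof}

\subsection{Finite subsystems}

The implication (2) $\Rightarrow$ (3) is trivial. Its converse is not formal, because $\mu$ ranges over an infinite discrete set. We deduce it from the last assertion of Proposition~\ref{prop:descent} and a lemma in convex geometry.

For a nonconstant affine function $\varphi$ on $\RR^d$, let $\delta_\varphi$ be $\varphi$ divided by the $\ell^1$-norm of its linear part. For $\theta\geq0$, the inequality $\delta_\varphi(x)\geq\theta$ says that $\varphi\geq0$ on the cube $x+[-\theta,\theta]^d$. ``Almost all'' means all but finitely many.

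\begin{lemma}\label{lem:convex}
Let $\Phi=\Phi_0\sqcup\dots\sqcup\Phi_n$ be a family of nonconstant affine functions on $\RR^d$, no nontrivial nonnegative combination of which is constant. Suppose there is $c\geq0$ such that for all $k$, $x$ and $\theta\geq0$,
\begin{equation}\label{eq:fin}
\delta_\varphi(x)\geq\theta+c\ \text{ for all }\varphi\in\Phi_{>k}
\quad\Longrightarrow\quad
\delta_\varphi(x)\geq\theta\ \text{ for almost all }\varphi\in\Phi_k .
\end{equation}
Then for every $\theta\geq0$ there is $x$ with $\delta_\varphi(x)\geq\theta$ for all $\varphi\in\Phi$.
\end{lemma}

\begin{proof}
We use induction on the dimension of the span of the linear parts; the empty family is trivial. The cone generated by the linear parts is a proper subset of their span. Hence there is $w\in\RR^d$ on which they are all nonnegative and not all zero. Let $\Phi'$ consist of the $\varphi$ whose linear part vanishes at $w$. As $\lambda\to\infty$, the value $\delta_\varphi(x+\lambda w)$ is constant for $\varphi\in\Phi'$, and it increases to infinity for the other $\varphi$.

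Let $-1\leq k\leq n$, and suppose that $\delta_\varphi(x)\geq\theta+(n+1)c$ for all $\varphi\in\Phi'_{>k}$. We claim that for $l=n+1,n,\dots,k+1$ there is $\lambda$ with
\[
\delta_\varphi(x+\lambda w)\geq\theta+lc\qquad\text{for all }\varphi\in\Phi_{\geq l}.
\]
This is vacuous for $l=n+1$. If it holds for $l+1$, then by \eqref{eq:fin} only finitely many $\varphi\in\Phi_l$ violate the inequality for $l$. They do not belong to $\Phi'$, so it suffices to increase $\lambda$.

For $k\geq0$, the claim and \eqref{eq:fin} show that $\Phi'$ satisfies \eqref{eq:fin} with $(n+1)c$ in place of $c$. By induction there is $x$ with $\delta_\varphi(x)\geq\theta+(n+1)c$ on all of $\Phi'$. The claim for $k=-1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(3)} $\Rightarrow$ {\rm(2)}]
There are finitely many order ideals, so there is one $\Sigma$ such that (3) holds with the extra requirement $\Sigma(\mu)=\Sigma$. Let $\cA_0$ be the affine lattice of all $\mu\in\ZZ^\Sigma$ satisfying (a). The \emph{conditions of rank $k<n$} are the conditions (b) for the slices of rank $k$, with $\Sigma$ in place of $\Sigma(\mu)$. The \emph{conditions of rank $n$} are the inequalities $\mu_s\geq1$ for $s$ maximal in $\Sigma$. Choose $p$ and $K$ as in Lemma~\ref{lem:tame}, valid for all $S$.

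Call an affine sublattice of $\cA_0$ \emph{viable} if every finite set of conditions has a solution in it. If the solutions of some finite set of conditions in a viable lattice are covered by finitely many affine sublattices, then one of these is viable. So some residue class of $\cA_0$ modulo $p$ is viable. Within it choose a viable $\cA$ of minimal rank $d$, and identify $\cA$ with $\ZZ^d$.

For each slice, $\gamma=\gamma_{S,\ub}(H,\cdot)$ is an affine map $\cA\to\cQ_S$ that is constant modulo $p\cQ_S$. Apply Lemma~\ref{lem:tame} to the nonempty set $Y=\gamma(\cA)\cap(\cM_S+U_{S,\ub}(\Sigma))$, and attach to the condition those functions $\psi\circ\gamma$ that are nonconstant on $\cA$. To a condition of rank $n$ attach $\mu_s-1$ if it is nonconstant. Let $\Phi_k$ be the family of functions attached to conditions of rank $k$. They have integer coefficients. If $\mu\in\cA$ satisfies a condition, then the attached functions are $\geq0$ at $\mu$. Conversely, if they are all $\geq K$ at $\mu$, then $\mu$ satisfies the condition.

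Suppose that a nontrivial nonnegative combination of these functions were constant. Then one of them would take only finitely many values on the solutions of a finite set of conditions. This contradicts the minimality of $d$.

Next we verify \eqref{eq:fin} with $c=K+1$. It is trivial for $k=n$, as $\Phi_n$ is finite. Let $k<n$ and assume the premise. Enclose $x+[-\theta,\theta]^d$ in a box with integer vertices at sup-distance at most $\theta+1$ from $x$. At these vertices all $\varphi\in\Phi_{>k}$ are $\geq K$, so the vertices satisfy all conditions of rank $>k$. By Proposition~\ref{prop:descent} they satisfy almost all conditions of rank $k$. Hence almost all $\varphi\in\Phi_k$ are nonnegative on the box.

Lemma~\ref{lem:convex} now provides $x$ with $\delta_\varphi(x)\geq K+1$ for all $\varphi$. A nearest lattice point satisfies all conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}{\rm(1)}]
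After clearing denominators, $\cT$ is an ideal with explicit generators in the Laurent polynomial ring over $\ZZ$. The integer relations among finitely many elements modulo such an ideal can be computed from a Gr\"obner basis over $\ZZ$ for a degree order \cite[Chapter 4]{AL}. So we can compute the affine lattice defined by (a). For a base point and a basis of it we find decompositions into thin pieces by search, and from these we compute each affine map $\gamma_{S,\ub}(H,\cdot)$.

By Lemma~\ref{lem:basic}(2), statement (3) for a given finite set of slices is now an explicit sentence of Presburger arithmetic, hence decidable. Search in parallel for a Hilbert decomposition of $H$ and for a finite set of slices violating (3). By Theorem~\ref{thm:main}, exactly one of the searches succeeds.

For the second problem, replace $H$ by $\kappa H$ with an additional unknown $\kappa$, and count $\kappa\geq1$ among the conditions of rank $n$. Both (a) and the germs are linear in $(\kappa,\mu)$. So the proof of (3) $\Rightarrow$ (2) and the algorithm apply unchanged to the pairs $(\kappa,\mu)$.
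\end{proof}

\subsection{Products of weighted projective spaces}

For the standard multigrading, the first half of the next statement is \cite[Theorem 3.5]{KMU}.

\begin{corollary}\label{cor:weighted}
Let $R$ be weighted and $H\in\cR$. Then $H$ is a Hilbert series if and only if $\cP(H|_{S,\ub})\in\cM_S$ for all $S\subseteq[n]$ and $\ub\in\ZZ^n$. Some positive multiple of $H$ is a Hilbert series if and only if every $\cP(H|_{S,\ub})$ satisfies \eqref{eq:cone} for the ring $\kk[X_i\mid i\in E_S]$.
\end{corollary}

\begin{proof}
Here every piece whose type contains $S$ borders on $S$, and $\cP(F|_{S,\ub})=0$ for all other pieces. Hence $U_{S,\ub}(\Sigma)=0$ and $\gamma_{S,\ub}(H,\mu)=\cP(H|_{S,\ub})$. By Lemma~\ref{lem:basic}, (a) has an extremally positive solution if and only if $\cP(H)\in\cM_{[n]}$. This proves the first statement.

In the second, necessity follows from Proposition~\ref{prop:cone}. For sufficiency, that proposition lets us enforce the condition for any one slice by passing to a multiple of $H$, which preserves the conditions already satisfied. Start with $S=[n]$ and go down in rank. By Proposition~\ref{prop:descent}, only finitely many slices of each rank need attention.
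\end{proof}

\section{The trigraded case}\label{sec:three}

A \emph{Conway function} is a map $g\colon\ZZ_{>0}\to\ZZ_{>0}$ for which there are a modulus $p$ and positive rationals $\alpha_j$ with $g(k)=\alpha_jk$ whenever $k\equiv j\pmod p$.

\begin{theorem}\label{thm:three}
For every Conway function $g$ there are a positively $\ZZ^3$-graded polynomial ring and a computable sequence $H_1,H_2,\dots\in\cR$ with coefficients in $\{0,1,2,3\}$, such that the following are equivalent for every $k_0\geq1$.
\begin{enumerate}
\item The forward orbit of $k_0$ under $g$ is finite.
\item $H_{k_0}$ is a Hilbert series.
\item Some positive multiple of $H_{k_0}$ is a Hilbert series.
\end{enumerate}
\end{theorem}

The construction rests on a plane series from which one may remove a vertical half-line or horizontal half-lines, but not both. Choose an integer $B$ with $2/B\leq\alpha_j\leq B$ for all $j$, and an integer $A>3B^2$ with $A\equiv1\pmod5$. Put $\pi=4A(2A-1)$, which is prime to $5$, and $N=5\pi$. Let $R_0$ be the bigraded polynomial ring with the four degrees
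\[
a=(2A,-2),\qquad e=(1,0),\qquad f=(0,1),\qquad b=(-2,4).
\]
Any two of them generate a lattice containing $\pi\ZZ^2$. Together they span the cone $C=\{x+Ay\geq0,\ 2x+y\geq0\}$. Let $G$, $V$ and $Z_j$ be the indicator series of the lattice points of $C$ with $xy$ even, with $x=0$, and with $y=j$, respectively.

Consider the pieces over $R_0$ whose coset contains $0$. We call such a piece \emph{horizontal} if its degrees are $\{a,f\}$ or $\{a,b\}$, and \emph{vertical} if they are $\{e,b\}$. For each $y\in\pi\ZZ$, a horizontal piece covers $(x,y)$ for all large $x\in\pi\ZZ$. A vertical piece with apex $(x_0,y_0)$ covers the points
\begin{equation}\label{eq:vertical}
(0,y)\quad\text{with } y\in\pi\ZZ\text{ and }y\geq y_0+2\max(x_0,0).
\end{equation}

\begin{lemma}\label{lem:gadget}
\begin{enumerate}
\item The series $G-V$ is a Hilbert series over $R_0$. So is $G-\sum_{j\in J}Z_j$ for every finite set $J$ of even integers.
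\item If the sum of a Hilbert decomposition over $R_0$ agrees with $\kappa G$ at all points with $5\nmid xy$, then exactly $\kappa$ of its pieces are horizontal or vertical.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Intersect a rational polyhedron with recession cone $C_I$ and a union of cosets of $L_I$ in $\ZZ^2$. By Gordan's lemma, this set is the monomial basis of a finitely generated module over the variables in $I$. The support of $G-V$ is the disjoint union of three sets of this kind: the points of $C$ with $x$ odd and $y$ even, those with $x\geq2$ even, and those with $x\leq-2$ even. The corresponding degrees are $\{a,b\}$, $\{a,f\}$ and $\{f,b\}$.

For the second series, the points with $x$ even and $y$ odd form such a set with degrees $\{a,b\}$. The removed lines cut the points with $y$ even into such sets with degrees $\{e,b\}$, $\{e\}$ or $\{a,e\}$. If $J=\emptyset$, use $\{a,b\}$ again.

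(2) No piece has both $e$ and $f$ among its degrees, since it would cover a point with $xy$ prime to $10$. A piece with three degrees has unbounded coefficients. They do not decrease when a degree is added to the exponent, and the degrees generate $(\ZZ/5)^2$. So they are unbounded on $\{5\nmid xy\}$, and such a piece cannot occur either.

Now take $(x,y)\in\pi\ZZ^2$ with $x,y$ large and $5\nmid xy$, outside the supports of the thin pieces. Pieces with degrees $\{a,e\}$ or $\{f,b\}$ vanish there. The point is therefore covered exactly by the horizontal and the vertical pieces, once by each, and $G(x,y)=1$.
\end{proof}

\begin{remark}\label{rem:local}
By part (2), no positive multiple of the nonnegative series $G-V-Z_{-\pi}$ is a Hilbert series over $R_0$. Yet condition (b) of Theorem~\ref{thm:main} can be met for any single slice, by a vector $\mu$ belonging to $G-V$ or to $G-Z_{-\pi}$. So already for $n=2$ the slices cannot be treated independently, as they are in Corollary~\ref{cor:weighted}.
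\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We read indices $i$ modulo $3$ and put $\iota_i(x,y)=x\eb_{i+1}+y\eb_{i+2}$. For $k\geq1$ and $j\in\ZZ/p$ let
\[
\vb_{i,k}=N\bigl(k\eb_i+g(k)\eb_{i+1}+Bk\eb_{i+2}\bigr),\qquad
\wb_{i,j}=Np\bigl(\eb_i+\alpha_j\eb_{i+1}+B\eb_{i+2}\bigr).
\]
Then $\wb_{i,j}=\vb_{i,k+p}-\vb_{i,k}\in N\ZZ^3$ for $k\equiv j$. The ring $R$ has one variable of each of the degrees $\eb_i$, $\iota_i(a)$, $\iota_i(b)$ and $\wb_{i,j}$. All of them have a positive coordinate sum.

On the plane $\Pi_{i,k}=\{u_i=Nk\}$ we use the coordinates $(x,y)\mapsto\vb_{i,k}+\iota_i(x,y)$. For a series $F$ in two variables, $F^{i,k}$ denotes its copy in this plane. Define
\[
H_{k_0}:=\sum_{i=1}^3\sum_{k\geq1}(G-V)^{i,k}\;-\;(Z_{-NBk_0})^{1,k_0}.
\]
The coefficients lie in $\{0,1,2,3\}$. For $k\equiv j$ we have
\begin{equation}\label{eq:stack}
\sum_{l\geq0}(G-V)^{i,k+lp}=\frac{(G-V)^{i,k}}{1-\tb^{\wb_{i,j}}},
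\end{equation}
which is a Hilbert series by Lemma~\ref{lem:gadget}(1). In particular, $H_{k_0}$ is a computable element of $\cR$.

The planes are linked by the lines $\Lambda_{i,k}=\Pi_{i,k}\cap\Pi_{i+1,g(k)}$. In $\Pi_{i,k}$ this is the vertical line $x=0$. In $\Pi_{i+1,g(k)}$ it is the horizontal line
\begin{equation}\label{eq:line}
y=N(k-Bg(k))\leq-Nk,\qquad\text{on which } x=u_{i+2}-Ng(g(k)).
\end{equation}
Let $O$ be the forward orbit of $(1,k_0)$ under $(i,k)\mapsto(i+1,g(k))$. It is finite if and only if (1) holds.

\smallskip
(1) $\Rightarrow$ (2): Up to a Laurent polynomial, $V^{i,k}$ equals $(Z_{N(k-Bg(k))})^{i+1,g(k)}$. Making this replacement for all $(i,k)\in O$, we find that $H_{k_0}$ differs by a Laurent polynomial from
\[
\sum_{(i,k)\notin O}(G-V)^{i,k}+\sum_{(i,k)\in O}\Bigl(G-\sum_{j\in J_{i,k}}Z_j\Bigr)^{i,k}.
\]
Here $J_{i,k}$ consists of the numbers $N(k'-Bk)$ for the predecessors $(i-1,k')$ of $(i,k)$ in $O$, together with the value for $k'=0$ if $(i,k)=(1,k_0)$. These numbers are distinct and even. By Lemma~\ref{lem:gadget}(1) and \eqref{eq:stack}, the displayed series is the Hilbert series of a module. Take its submodule of elements of sufficiently large total degree, and add shifted copies of $\kk$ for the finitely many remaining terms of $H_{k_0}\geq0$.

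\smallskip
(2) $\Rightarrow$ (3) is clear.

\smallskip
(3) $\Rightarrow$ (1): Let $D$ be a Hilbert decomposition of $\kappa H_{k_0}$ with $\kappa\geq1$. Modulo $5$, the support of a piece of $D$ is an affine subspace of $\mathbb{F}_5^3$ contained in the union of the three coordinate planes. An affine space over $\mathbb{F}_5$ is not a union of three proper affine subspaces. So we can assign to each piece one index $i$ such that $5\mid u_i$ on its support.

The degrees of a piece assigned to $i$ have $i$-th coordinate divisible by $5$. Hence they are among $\iota_i(a),\iota_i(e),\iota_i(f),\iota_i(b)$ and the vectors $\wb_{i',j}$. The latter have positive coordinates, any two of which have ratio at most $B^2$. Restricting the pieces assigned to $i$ to $\Pi_{i,k}$ therefore gives a Hilbert decomposition $D_{i,k}$ over $R_0$. Viewed in $\ZZ^3$, its apexes have all coordinates at most $B^2Nk+c$, where $c\geq0$ depends only on $D$.

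At points of $\Pi_{i,k}$ with $5\nmid xy$, the pieces assigned to other indices vanish and $H_{k_0}$ agrees with $G$. By Lemma~\ref{lem:gadget}(2), exactly $\kappa$ pieces of $D_{i,k}$ are horizontal or vertical.

Call a point of $\Lambda_{i,k}$ a \emph{test point} if $u_{i+2}\in\pi\ZZ\setminus5\ZZ$. There $(G-V)^{i,k}$ vanishes, and so do all summands of $H_{k_0}$ with index $i+2$. Thus $H_{k_0}\leq G^{i+1,g(k)}$ at test points. Since $x\geq-Ay$ on $C$, \eqref{eq:line} shows that every test point $\ub$ satisfies
\begin{equation}\label{eq:test}
H_{k_0}(\ub)\leq1,\qquad\text{and}\qquad H_{k_0}(\ub)=0\ \text{ if }u_{i+2}<ANk.
\end{equation}

We claim that $D_{i,k}$ has no horizontal piece for $(i,k)\in O$. This holds for $(1,k_0)$, because $H_{k_0}$ vanishes at all points of $\Pi_{1,k_0}$ with $y=-NBk_0$ and $5\nmid x$; note that $u_3=0$ there. If it holds for $(i,k)$, then $D_{i,k}$ has $\kappa$ vertical pieces. By \eqref{eq:vertical} and \eqref{eq:test}, they exhaust the coefficient of $\kappa H_{k_0}$ at all test points with large $u_{i+2}$. The pieces of $D_{i+1,g(k)}$ come from other pieces of $D$, so none of them is horizontal. This proves the claim.

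Consequently $D_{i,k}$ has a vertical piece for each $(i,k)\in O$. By \eqref{eq:vertical} and the bound on its apex, this piece covers all test points with $u_{i+2}\geq3(B^2Nk+c)$. As $A>3B^2$, this contradicts \eqref{eq:test} when $k$ is large. Hence $O$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}{\rm(2)}]
We recall Conway's encoding \cite{C}. Take a register machine with undecidable halting problem \cite{Mi}, and add a register that is incremented at each step. Attach distinct primes to the states and the registers. Encode a configuration as the prime of its state times the register primes raised to the register contents. One step multiplies the code by a positive rational that depends only on which of these primes divide it. Use the multiplier $1$ for halting states and for numbers not divisible by exactly one state prime.

This defines a Conway function. Because of the step counter, the orbit of a configuration is finite exactly if the machine halts. Theorem~\ref{thm:three} now gives the assertion for $n=3$. For $n>3$, append zero coordinates to the degrees.
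\end{proof}

\begin{remark}
By Theorem~\ref{thm:hdec}, the Hilbert series are recursively enumerable. If they were also characterized by a recursively enumerable list of decidable conditions, they would form a decidable set. Both \cite[Theorem 3.5]{KMU} and Theorem~\ref{thm:main}(3) are lists of this kind. So no criterion of that form exists for the rings just constructed.
\end{remark}

\end{document}
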